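\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathsf{K}}
\newcommand{\Kf}{\mathsf{K4}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\ACz}{\mathsf{AC}^0}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Val}[1]{\textup{\textsc{Val}}(#1)}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Dia}{\Diamond}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Canonicity, elementarity, and circuit complexity}
\author{Claude}
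\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takahashi showed that, for a finitely axiomatizable elementary modal logic, validity on finite frames is decidable in uniform $\ACz$. We prove that this fails for canonical logics. We construct infinitely many finitely axiomatizable canonical logics, both above $\Sf$ and among intermediate logics, whose validity problems are outside $\ACz$ and are $\coNP$-hard under quasi-polynomial reductions. Thus the converse of Fine's theorem fails for finitely axiomatizable logics, which solves Problem 4.2 in [Goldblatt et al., 2004]. We also settle the elementarity problem for stable logics over each of $\K$, $\Kf$, and $\Sf$. Every $\Sf$-stable logic is elementary, whereas infinitely many finitely axiomatizable $\K$-stable and $\Kf$-stable logics are not even canonical.
\end{abstract}

\section{Introduction}

This paper is about the gap between canonicity and elementarity, and about how much of that gap is visible on finite Kripke frames.

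A modal logic is \emph{elementary} if it is the logic of some first-order definable class of Kripke frames. It is \emph{canonical} if it remains valid when one passes from any of its descriptive frames to the underlying Kripke frame. Fine \cite{Fine} proved that elementary logics are canonical and asked about the converse. Goldblatt, Hodkinson, and Venema refuted the converse using Erd\H{o}s's graphs of large girth and chromatic number \cite{GHV}, and also gave unimodal counterexamples extending $\Kf$ \cite{GHV2}. Their logics are presented by infinite lists of axioms, and they asked whether a finitely axiomatizable counterexample exists \cite[Problem 4.2]{GHV}.

For a logic $L$, let $\Val{L}$ be the problem of deciding whether a finite frame validates $L$. Takahashi \cite{Tak} recently proved that $\Val{L}$ is in uniform $\ACz$ whenever $L$ is finitely axiomatizable and elementary, and proposed this theorem as a way to attack the question above. (See \cite{BCY} for related work on correspondence over finite frames.) The issue is then whether canonicity alone forces the same bound.

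Our main result is that it does not. There are infinitely many finitely axiomatizable canonical logics above $\Sf$ whose validity problems have no constant-depth circuits even of quasi-polynomial size, and are $\coNP$-hard under quasi-polynomial reductions (Theorem \ref{thm:main}). None of them is elementary, so this answers the question of Goldblatt, Hodkinson, and Venema. The logics have finite depth, and hence are locally tabular and decidable. They also yield intermediate logics with the same properties (Theorem \ref{thm:int}). We know of no earlier counterexample to the converse of Fine's theorem above $\Sf$ or among intermediate logics, even with infinitely many axioms.

The construction uses frames carrying a set $X$ and a family of tests, each of which inspects a few elements of $X$. One axiom says that no subset of $X$ passes all the tests. On finite frames this can express that a Boolean formula is unsatisfiable. Three Sahlqvist axioms ensure that, in a descriptive frame where $X$ is infinite, any finitely many elements are inspected by a common test. By compactness, a single test then inspects all of $X$, and this forces every subset that passes it to be clopen. Arbitrary valuations can therefore do no more than clopen ones. The division into a finite case and an infinite case, in which compactness supplies a special point, follows \cite{GHV}, where the special point is a reflexive one. What is new is a finite set of axioms that produces a suitable point.

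We then turn to \emph{stable logics} \cite{BBIem,BBI}, the application considered in \cite{Tak}. Bezhanishvili, Bezhanishvili, and Ilin asked whether these logics are elementary \cite[Problem 6.4]{BBI}. Takahashi answered negatively for $\Kf$-stable logics, conjectured that the counterexamples are not canonical, and left the cases of $\K$ and $\Sf$ open. We settle all three points. For $\Sf$ the answer is positive: the frames of any $\Sf$-stable logic form an elementary class (Theorem \ref{thm:S4}). Takahashi's conjecture is true (Theorem \ref{thm:K4}), and there are infinitely many finitely axiomatizable $\K$-stable logics that are not canonical (Theorem \ref{thm:K}).

Section \ref{sec:prelim} collects the results we use. Section \ref{sec:canonical} constructs the canonical logics and proves the lower bounds. Section \ref{sec:stable}, which can be read independently of it, treats stable logics.

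\section{Preliminaries}\label{sec:prelim}

\subsection{Modal logic}

We refer to \cite{BRV,CZ} for background. Unless stated otherwise, a logic is a normal unimodal logic. In a preorder, $\up A$ is the upset generated by $A$.

A \emph{modal space}, or descriptive frame, is a Stone space $W$ with a relation $R$ such that $R[w]$ is closed for every point $w$ and $R^{-1}[U]$ is clopen for every clopen $U$. Validity on a modal space refers to valuations with clopen values, while validity on a Kripke frame refers to all valuations. Every logic is the logic of its modal spaces. A logic $L$ is \emph{canonical} if the underlying Kripke frame of each modal space validating $L$ also validates $L$. By duality, this is the definition used in \cite{GHV,Tak}. Canonical logics are Kripke complete.

The following standard facts hold also for languages with several diamonds \cite[Chapters 3 and 5]{BRV}.
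\begin{itemize}
\item If $C$ is a closed subset of a modal space, then $R[C]$, $R^{-1}[C]$, and $\{w : R[w]\subseteq C\}$ are closed. Each relatively clopen subset of $C$ is the trace of a clopen set. If $C$ is also an upset, then it is a modal space, and it validates every formula valid on the whole space.
\item (Sahlqvist's theorem.) Let $\psi$ be positive, and let $\phi$ be built by conjunctions and diamonds from negative formulas and from variables prefixed by zero or more boxes. Variable-free formulas count as both positive and negative. If the \emph{Sahlqvist formula} $\phi\to\psi$ is valid on a modal space, then it is valid on the underlying Kripke frame.
\end{itemize}

For intermediate logics, canonicity and elementarity are defined in the same way, using posets and \emph{Esakia spaces}, which are the partially ordered modal spaces. Write $\phi^\Box$ for the G\"odel translation of an intuitionistic formula $\phi$. A poset or an Esakia space validates $\phi$ iff it validates $\phi^\Box$. All Esakia spaces and all posets of finite depth validate $\Grz$. The Blok--Esakia theorem states that $\sigma I=\Grz+\{\phi^\Box:\phi\in I\}$ defines an isomorphism from the lattice of superintuitionistic logics onto the lattice of extensions of $\Grz$, with inverse $\rho L=\{\phi:\phi^\Box\in L\}$ \cite[Section 9.6]{CZ}.

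\subsection{Circuit complexity}

Finite frames are given by their adjacency matrices. Circuits have NOT gates and AND and OR gates of unbounded fan-in, and $\ACz$ is the class of problems with circuits of constant depth and polynomial size. A bound is \emph{quasi-polynomial} if it has the form $2^{(\log n)^{O(1)}}$. If $L$ is finitely axiomatizable, then $\Val{L}\in\coNP$, since one can guess a refuting valuation. We need two further results. Our lower bounds are non-uniform, so the uniformity in the first will play no role.

\begin{theorem}[{Takahashi \cite[Theorem 3.6]{Tak}}]\label{thm:tak}
The problem $\Val{L}$ belongs to uniform $\ACz$ for every finitely axiomatizable elementary logic $L$.
\end{theorem}

\begin{theorem}[H\aa stad \cite{Has}]\label{thm:hastad}
For each $d$ there is $\epsilon>0$ such that, for all large $n$, every circuit of depth $d$ computing the parity of $n$ bits has size at least $2^{n^\epsilon}$.
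\end{theorem}

\section{Complexity of canonical modal logics}\label{sec:canonical}

In this section we prove Theorem \ref{thm:main}. We first work in a language with several sorts and relations, where the canonicity argument is easiest to see, and then encode that language in partial orders.

\begin{definition}
A \emph{sorted frame} consists of four disjoint, possibly empty sets $S$ (\emph{splits}), $T$ (\emph{tests}), $D$ (\emph{codes}), and $X$ (\emph{positions}), with seven relations
\[
\pi,\kappa_0,\kappa_1\subseteq S\times T,\qquad
\beta\subseteq T\times X,\qquad
\delta\subseteq T\times D,\qquad
\nu_0,\nu_1\subseteq D\times X.
\]
It is a \emph{sorted space} if the four sorts are Stone spaces and, under each relation, images of points are closed and preimages of clopen sets are clopen.
\end{definition}

A code $d$ is thought of as a partial truth assignment, with \emph{domain} $\nu_0[d]\cup\nu_1[d]$. It \emph{agrees} with a set $P\subseteq X$ if $\nu_1[d]\subseteq P$ and $\nu_0[d]\cap P=\emptyset$. The set $P$ \emph{passes} a test $t$ if some code in $\delta[t]$ agrees with $P$. A test $t$ is \emph{initial} if some code in $\delta[t]$ has empty domain. We call $\beta[t]$ the \emph{block} of $t$, and say that $t$ \emph{splits into} $t_0,t_1$ if there is $s\in S$ with $s\,\pi\,t$, $s\,\kappa_0\,t_0$, and $s\,\kappa_1\,t_1$.

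Formulas are evaluated on $W=S\cup T\cup D\cup X$. Each relation $\alpha$ has a diamond $\dia\alpha$ with dual $[\alpha]$. Each sort $Z$ has a diamond $\E_Z$ for the relation $W\times Z$, so $\E_Z\phi$ says that $\phi$ holds somewhere in $Z$. In this way a sorted space is a modal space with eleven relations. Put
\[
\iota=\dia\delta([\nu_0]\bot\land[\nu_1]\bot),\qquad
\chi=[\delta]\bigl(r\land(\dia{\nu_0}q\lor\dia{\nu_1}q)\bigr),
\]
and consider the formulas
\begin{align*}
\theta_1&=\E_T(\iota\land p)\land\E_Xq\to\E_T(p\land\dia\beta q),\\
\theta_2&=\E_S(\dia\pi\dia\beta q\land\dia{\kappa_0}p\land\dia{\kappa_1}p)\to\E_T(p\land\dia\beta q),\\
\theta_3&=\E_T(p\land[\delta]r\land\dia\beta q'\land\dia\beta\lnot q')\land\E_Xq
 \to\E_S(\dia\pi p\land\dia{\kappa_0}\chi\land\dia{\kappa_1}\chi),\\
\theta_4&=\E_T\iota\to\E_T[\delta](\dia{\nu_0}q\lor\dia{\nu_1}\lnot q).
\end{align*}
The first three are Sahlqvist formulas.

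\begin{lemma}\label{lem:corr}
For $1\le i\le4$, a sorted frame validates $\theta_i$ iff it satisfies \textup{(C$i$)}.
\begin{itemize}
\item[\textup{(C1)}] The block of every initial test is $X$.
\item[\textup{(C2)}] If $t$ splits into $t_0,t_1$, then $\beta[t]\subseteq\beta[t_0]\cup\beta[t_1]$.
\item[\textup{(C3)}] If $|\beta[t]|\ge2$ and $x\in X$, then $t$ splits into some $t_0,t_1$ such that every code in $\delta[t_0]\cup\delta[t_1]$ belongs to $\delta[t]$ and has $x$ in its domain.
\item[\textup{(C4)}] If there is an initial test, then no subset of $X$ passes all tests.
\end{itemize}
\end{lemma}

\begin{proof}
The formula $\iota$ defines the initial tests. The formula $\dia{\nu_0}q\lor\dia{\nu_1}\lnot q$ defines the codes that do not agree with the set of positions satisfying $q$. This gives the case $i=4$.

For $i\le3$, condition (C$i$) directly supplies a witness for the consequent of $\theta_i$ whenever the antecedent holds. For the converses, use the following valuations. For (C1), given an initial $t$ and $x\in X$, take $p=\{t\}$ and $q=\{x\}$. For (C2), given $y\in\beta[t]$, take $p=\{t_0,t_1\}$ and $q=\{y\}$. For (C3), choose $y\in\beta[t]$ and take $p=\{t\}$, $r=\delta[t]$, $q'=\{y\}$, and $q=\{x\}$.
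\end{proof}

The next lemma is the heart of the construction.

\begin{lemma}\label{lem:clopen}
Suppose that a sorted space satisfies \textup{(C1)--(C3)} and has an initial test. Then every set $P\subseteq X$ that passes all tests is clopen.
\end{lemma}

\begin{proof}
If $X$ is finite, it is discrete and there is nothing to prove. Assume that $X$ is infinite. For $x\in X$, let
\[
K_x=\{t\in T:\delta[t]\subseteq\nu_0^{-1}[x]\cup\nu_1^{-1}[x]\}
\]
be the set of tests all of whose codes have $x$ in their domain. This set is closed.

We show by induction on $k$ that, for any $x_1,\dots,x_k\in X$, some test with an infinite block belongs to all of $K_{x_1},\dots,K_{x_k}$. For $k=0$, an initial test will do, by (C1). Suppose that $t$ works for $x_1,\dots,x_k$, and apply (C3) to $t$ and $x_{k+1}$. Both resulting tests $t_0,t_1$ belong to $K_{x_1}\cap\dots\cap K_{x_{k+1}}$. By (C2), at least one of them has an infinite block. This completes the induction.

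Since $T$ is compact, there is a test $t^*\in\bigcap_{x\in X}K_x$. As $P$ passes $t^*$, some $d\in\delta[t^*]$ agrees with $P$. The domain of $d$ is all of $X$, so
\[
P=\nu_1[d]\qquad\text{and}\qquad X\setminus P=\nu_0[d].
\]
Both sets are closed, and hence $P$ is clopen.
\end{proof}

\begin{proposition}\label{prop:persist}
If a sorted space validates $\theta_1,\dots,\theta_4$, then so does its underlying sorted frame.
\end{proposition}

\begin{proof}
By Sahlqvist's theorem, the frame validates $\theta_1,\theta_2,\theta_3$, so it satisfies (C1)--(C3). If (C4) fails, there are an initial test and a set $P$ passing all tests. By Lemma \ref{lem:clopen}, $P$ is clopen. Interpreting $q$ as $P$ then refutes $\theta_4$ on the space.
\end{proof}

In a finite frame, the induction in Lemma \ref{lem:clopen} stops when the blocks become singletons. If each split halves the block, tests need to inspect only $\log_2|X|$ positions. This leaves room to encode a hard problem.

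\begin{definition}
Let $h\ge3$ and $X=\{0,1\}^h$. Let $\Phi$ be a set of nonempty clauses, each with at most three literals, whose Boolean variables are elements of $X$. The sorted frame $\M_\Phi$ is defined as follows.
\begin{itemize}
\item The codes are the partial functions $d$ from $X$ to $\{0,1\}$ defined on at most $h$ positions, and $\nu_i[d]=d^{-1}(i)$.
\item The tests are the pairs $t=(u,\bar y)$ with $u\in\{0,1\}^j$ and $\bar y\in X^j$ for some $0\le j\le h$. The block $\beta[t]$ consists of the strings in $X$ that extend $u$. The set $\delta[t]$ consists of the codes that are defined on every entry of $\bar y$ and falsify no clause of $\Phi$. Here a code falsifies a clause if it makes all its literals false.
\item The splits are the triples $s=(u,\bar y,x)$, where $(u,\bar y)$ is a test with $|u|<h$ and $x\in X$. We put $\pi[s]=\{(u,\bar y)\}$ and $\kappa_i[s]=\{(ui,\bar yx)\}$, where juxtaposition denotes concatenation.
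\end{itemize}
\end{definition}

The frame $\M_\Phi$ has $2^{O(h^2)}$ points. Once $h$ is fixed, only the relation $\delta$ depends on $\Phi$.

\begin{lemma}\label{lem:sat}
The frame $\M_\Phi$ validates $\theta_1,\theta_2,\theta_3$. It validates $\theta_4$ iff $\Phi$ is unsatisfiable.
\end{lemma}

\begin{proof}
The test with $j=0$ is initial, and it is the only initial test. Its block is $X$, so (C1) holds. Condition (C2) is clear. If the block of $(u,\bar y)$ has at least two elements, then $|u|<h$, and the split $(u,\bar y,x)$ witnesses (C3).

Identify subsets of $X$ with truth assignments. If $P$ satisfies $\Phi$, then its restriction to the entries of $\bar y$ is a code witnessing that $P$ passes $(u,\bar y)$. So $P$ passes all tests. If $P$ falsifies a clause, choose a test whose sequence $\bar y$ contains all variables of that clause. A code that is defined on these variables and agrees with $P$ falsifies the clause, so $P$ does not pass this test. Thus (C4) holds iff $\Phi$ is unsatisfiable.
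\end{proof}

We now pass to a single partial order. As in Thomason's simulation of several modalities by one \cite{Tho}, relations are represented through auxiliary points. We tell the different kinds of points apart by counting the maximal points above them.

For $n\ge9$, let $B_n$ be the extension of $\Sf$ by the Sahlqvist formulas
\begin{gather*}
p_1\land\Dia\bigl(\lnot p_1\land p_2\land\Dia(\cdots\Dia(\lnot p_{n-1}\land p_n\land\Dia\lnot p_n)\cdots)\bigr)\to\bot,\\
\bigwedge_{0\le i\le13}\Dia\Box p_i\to\bigvee_{0\le i<j\le13}\Dia(p_i\land p_j).
\end{gather*}
The first forbids paths $w_1R\cdots Rw_{n+1}$ in which consecutive points are distinct. The second says that, among any fourteen successors of a point, two have a common successor. So the Kripke frames for $B_n$ are the posets whose chains have at most $n$ points and in which each point $w$ has at most thirteen maximal points in $\up w$. We call the number of these maximal points the \emph{rank} of $w$.

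Assign a number to each sort and each relation:
\[
\begin{array}{c|ccccccccccc}
 &X&\nu_0&\nu_1&\beta&D&\delta&T&\pi&\kappa_0&\kappa_1&S\\\hline
\#&2&3&4&5&6&7&8&9&10&11&12
\end{array}
\]
The number of each relation is smaller than that of its source sort and larger than that of its target sort. A point $w$ of rank $13$ in a $B_n$-frame determines a sorted frame $\M(w)$. Its sort $Z$ is the set of points of rank $\#Z$ in $\up w$. For $a$ in the source and $b$ in the target of $\alpha$, we put $a\,\alpha\,b$ iff $a\le v\le b$ for some $v$ of rank $\#\alpha$.

To express ranks, take new variables $m_1,\dots,m_{13}$ and put
\[
\varepsilon_i=\Dia\Box\Bigl(m_i\land\bigwedge_{j\ne i}\lnot m_j\Bigr),\qquad
\eta=\varepsilon_1\land\dots\land\varepsilon_{13}.
\]
Let $\varrho_k$ be a Boolean combination saying that exactly $k$ of the $\varepsilon_i$ hold, and write $\Dia_k\phi$ for $\Dia(\varrho_k\land\phi)$. Define a translation $*$ that fixes variables, commutes with the Boolean connectives, and satisfies
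\[
(\E_Z\phi)^*=\Dia_{\#Z}\phi^*,\qquad
(\dia\alpha\phi)^*=\Dia_{\#\alpha}\Dia_{\#Z}\phi^*\quad\text{where $Z$ is the target of $\alpha$}.
\]

\begin{definition}
For $n\ge9$, let $\Lambda_n=B_n+\{\eta\to\theta_i^*:1\le i\le4\}$.
\end{definition}

\begin{lemma}\label{lem:translate}
Let $F$ be a Kripke frame for $B_n$, and let $w\in F$.
\begin{enumerate}
\item[\textup{(1)}] Suppose that $\eta$ holds at $w$ under some valuation. Then $w$ has rank $13$, and within $\up w$ the formula $\varrho_k$ defines the points of rank $k$. Moreover, $\theta_i^*$ holds at $w$ iff $\theta_i$ holds in $\M(w)$ under the restricted valuation.
\item[\textup{(2)}] If $w$ has rank $13$, and $m_1,\dots,m_{13}$ denote pairwise disjoint sets, each containing a maximal point of $\up w$, then $\eta$ holds at $w$.
\end{enumerate}
Consequently, $F$ validates $\Lambda_n$ iff $\M(w)$ validates $\theta_1,\dots,\theta_4$ for every $w$ of rank $13$.
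\end{lemma}

\begin{proof}
Every point lies below a maximal point. Hence $\varepsilon_i$ holds at $u$ iff some maximal point of $\up u$ satisfies $m_i\land\bigwedge_{j\ne i}\lnot m_j$. This gives (2).

For (1), these thirteen formulas are mutually exclusive, and $\up w$ has at most thirteen maximal points. So there are exactly thirteen, say $\mu_1,\dots,\mu_{13}$, and $\varepsilon_i$ holds at $u\ge w$ iff $u\le\mu_i$. The assertions about rank follow. In each $\theta_i$, the operators $\E_Z$ are not nested, and each $\dia\alpha$ or $[\alpha]$ is evaluated only at points of the source of $\alpha$. The assertion about $\theta_i^*$ is therefore immediate from the definition of $\M(w)$.

The final statement follows from (1) and (2), since the $m_j$ do not occur in the $\theta_i$.
\end{proof}

\begin{proposition}\label{prop:canonical}
The logic $\Lambda_n$ is canonical.
\end{proposition}

\begin{proof}
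Let $\X$ be a modal space validating $\Lambda_n$. Its underlying frame validates $B_n$ by Sahlqvist's theorem. Let $w$ have rank $13$, and interpret the $m_i$ as pairwise disjoint clopen neighborhoods of the thirteen maximal points of $\up w$. By Lemma \ref{lem:translate}, $\eta$ holds at $w$, and the set $W_k$ of points of rank $k$ in $\up w$ is the intersection of $\up w$ with the clopen set defined by $\varrho_k$. In particular, $W_k$ is closed in $\X$.

With the subspace topologies, $\M(w)$ is a sorted space. Indeed, let $\alpha$ have target $Z$. Then $\alpha[a]=Z\cap\up(W_{\#\alpha}\cap\up a)$ is closed. If $U$ is clopen in $\X$, then $\alpha^{-1}[U\cap Z]$ is the trace of the clopen set $\Dia_{\#\alpha}\Dia_{\#Z}U$ on the source of $\alpha$.

Each clopen valuation on $\M(w)$ extends to a clopen valuation on $\X$, with the $m_i$ interpreted as above. Since $\X$ validates $\eta\to\theta_i^*$, Lemma \ref{lem:translate}(1) shows that the sorted space $\M(w)$ validates every $\theta_i$. By Proposition \ref{prop:persist}, so does its underlying sorted frame. As $w$ was arbitrary, the underlying frame of $\X$ validates $\Lambda_n$ by Lemma \ref{lem:translate}.
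\end{proof}

It remains to turn $\M_\Phi$ into a poset $G_\Phi$. Its points are a root $w$, thirteen points $\mu_1,\dots,\mu_{13}$, the points of $\M_\Phi$, and a pair $(\alpha,b)$ for each relation $\alpha$ and each $b$ in the target of $\alpha$. Give the root the number $13$, the points of sort $Z$ the number $\#Z$, and the pairs $(\alpha,b)$ the number $\#\alpha$. The order is the reflexive transitive closure of the following \emph{steps}:
\begin{itemize}
\item from $w$ to every other point;
\item from $a$ to $(\alpha,b)$ whenever $a\,\alpha\,b$;
\item from $(\alpha,b)$ to $b$;
\item from each point with number $k$ to each of $\mu_1,\dots,\mu_k$.
\end{itemize}

\begin{lemma}\label{lem:poset}
For $n\ge9$, the frame $G_\Phi$ validates $\Lambda_n$ iff $\Phi$ is unsatisfiable.
\end{lemma}

\begin{proof}
A step either ends at some $\mu_i$ or strictly decreases the number. So $G_\Phi$ is a poset whose maximal points are the $\mu_i$, the rank of every other point is its number, and distinct points of equal rank are incomparable. A longest possible sequence of steps visits the root, a split, a pair, a test, a pair, a code, a pair, a position, and a maximal point. Thus chains have at most nine points, and $G_\Phi$ validates $B_n$.

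The root is the only point of rank $13$, and we claim that $\M(w)=\M_\Phi$. The sorts coincide, and $a\,\alpha\,b$ in $\M_\Phi$ implies $a\le(\alpha,b)\le b$. Conversely, suppose that $a\le(\alpha,b')\le b$, with $a$ in the source and $b$ in the target of $\alpha$. Then $b'\le b$, and $a\le a'$ for some $a'$ with $a'\,\alpha\,b'$ in $\M_\Phi$. Comparing ranks gives $b=b'$ and $a=a'$. This proves the claim, and Lemmas \ref{lem:sat} and \ref{lem:translate} finish the proof.
\end{proof}

\begin{theorem}\label{thm:main}
The logics $\Lambda_n$, for $n\ge9$, are pairwise distinct, finitely axiomatizable, locally tabular, canonical extensions of $\Grz$. For each of them:
\begin{enumerate}
\item[\textup{(1)}] $\Val{\Lambda_n}$ is $\coNP$-hard under quasi-polynomial-time many-one reductions;
\item[\textup{(2)}] $\Val{\Lambda_n}$ has no circuits of constant depth and quasi-polynomial size, and in particular is not in $\ACz$;
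\item[\textup{(3)}] $\Lambda_n$ is not elementary.
\end{enumerate}
\end{theorem}

\begin{proof}
The logic $\Lambda_n$ is finitely axiomatizable by definition and canonical by Proposition \ref{prop:canonical}. So it is complete for its Kripke frames, which are posets of depth at most $n$. Hence it extends $\Grz$, and it is locally tabular by Segerberg's theorem on transitive logics of finite depth \cite[Chapter 12]{CZ}. A chain of $n$ points has no point of rank $13$, so it validates $\Lambda_n$. It refutes $\Lambda_{n'}$ for $n'<n$, and thus the logics are distinct.

(1) Given a 3-CNF $\Phi$ in $N$ variables, take $h=\max(3,\lceil\log_2N\rceil)$. Then $G_\Phi$ has $2^{O(h^2)}$ points and can be constructed in quasi-polynomial time. Apply Lemma \ref{lem:poset}.

(2) Let $h\ge3$ and $N=2^h-1$, and enumerate $\{0,1\}^h$ as $x_0,\dots,x_N$. For $z\in\{0,1\}^N$, let $\Phi_z$ consist of the unit clauses $\lnot x_0$ and $\lnot x_N$ and, for each $1\le i\le N$, the two binary clauses expressing $x_i=x_{i-1}\oplus z_i$. Then $\Phi_z$ is satisfiable iff $z_1\oplus\dots\oplus z_N=0$. By Lemma \ref{lem:poset}, $G_{\Phi_z}$ validates $\Lambda_n$ iff $z$ has odd parity.

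The points of $G_{\Phi_z}$ do not depend on $z$. A code $d$ falsifies no clause of $\Phi_z$ iff it gives neither $x_0$ nor $x_N$ the value $1$, and $z_i=d(x_{i-1})\oplus d(x_i)$ whenever both values are defined. So the presence of any given step is either constant or a conjunction of literals in $z$. Each entry of the adjacency matrix of $G_{\Phi_z}$ is a disjunction, over sequences of at most nine points, of conjunctions of such conditions. The whole matrix is therefore computed from $z$ by a circuit of constant depth and size $2^{O(h^2)}$.

If $\Val{\Lambda_n}$ had constant-depth circuits of quasi-polynomial size, composition would give constant-depth circuits of size $2^{h^{O(1)}}$ for the parity of $2^h-1$ bits. This contradicts Theorem \ref{thm:hastad}.

(3) This follows from (2) and Theorem \ref{thm:tak}.
\end{proof}

\begin{theorem}\label{thm:int}
The intermediate logics $I_n=\rho\Lambda_n$, for $n\ge9$, are pairwise distinct, finitely axiomatizable, and canonical, and none of them is elementary. The logics $I_n$ and $\Lambda_n$ are valid on the same posets, so the lower bounds of Theorem \ref{thm:main} hold for $I_n$ as well.
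\end{theorem}

\begin{proof}
By the Blok--Esakia theorem, the $I_n$ are distinct and $\sigma I_n=\Lambda_n$. In both lattices the finitely axiomatizable logics are the compact elements, so $I_n$ is finitely axiomatizable.

An Esakia space validates $\Grz$, so it validates $I_n$ iff it validates $\Lambda_n$. The same equivalence holds for posets. Indeed, since $\Lambda_n$ is complete for posets of depth at most $n$, the logic $I_n$ contains the usual intuitionistic axiom bounding the depth by $n$. Hence every poset validating $I_n$ validates $\Grz$, and so validates $\sigma I_n$. The canonicity of $I_n$ now follows from that of $\Lambda_n$.

Finally, suppose that $I_n$ is the logic of an elementary class of posets, and let $L$ be the modal logic of that class. Then $L\supseteq\Grz$ and $\rho L=I_n$, so $L=\Lambda_n$. This contradicts Theorem \ref{thm:main}(3).
\end{proof}

\section{Elementary and non-canonical stable logics}\label{sec:stable}

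We now determine for which of $M=\K,\Kf,\Sf$ all $M$-stable logics are elementary. We start with the definitions from \cite{BBIem,BBI}.

A modal space is a \emph{stable image} of another if it is its image under a continuous relation-preserving map. For Kripke frames, continuity is omitted. A logic is \emph{$M$-stable} if it is the logic of a class of $M$-spaces containing every $M$-space that is a stable image of one of its members.

Let $F=(F,Q)$ be a finite rooted transitive frame, and write $\Box^+\phi=\phi\land\Box\phi$ and $\Dia^+\phi=\phi\lor\Dia\phi$. Up to deductive equivalence, the \emph{stable formula} $\gamma(F)$, written $\gamma(F,\emptyset)$ in \cite{Tak}, is the negation of
\[
\Box^+\bigvee_{x\in F}p_x\ \land\ \bigwedge_{x\ne y}\Box^+\lnot(p_x\land p_y)\ \land\ \bigwedge_{(x,y)\notin Q}\Box^+(p_x\to\lnot\Dia p_y)\ \land\ \bigwedge_{x\in F}\Dia^+p_x .
\]
Thus a transitive modal space, or a transitive Kripke frame, refutes $\gamma(F)$ iff $F$ is a stable image of $\{w\}\cup R[w]$ for some point $w$.

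We use the following results of \cite{BBI}. All $\Sf$-stable logics have the finite model property. Each $\Kf$-stable logic is axiomatized over $\Kf$ by stable formulas \cite[Theorem 4.7]{BBI}. If $F$ has a reflexive root, then $\Kf+\gamma(F)$ is $\Kf$-stable \cite[Proposition 4.13]{BBI}. Stable images of reflexive spaces are reflexive, so an $\Sf$-stable logic is $\Kf$-stable, and $\gamma(F)\in\Sf$ whenever $F$ has an irreflexive point. Therefore every $\Sf$-stable logic is axiomatized over $\Sf$ by stable formulas of finite rooted preorders.

We will show that these formulas have first-order correspondents over $\Sf$. The argument takes place in an ultraproduct $G=\prod_iG_i/\mathcal U$ of preorders. A subset of $G$ is \emph{internal} if it is an ultraproduct of subsets of the factors, and a map into a finite set is internal if its fibers are. By \L o\'s's theorem, sets definable from finitely many points and internal sets are internal. A set has \emph{finite width} if there is a finite bound on the sizes of its antichains.

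\begin{lemma}\label{lem:width}
Let $G$ be an ultraproduct of preorders, $P$ a finite poset, and $f\colon G\to P$ a monotone map. Let $A\subseteq G$ be finite, and let $V\subseteq G$ be internal and of finite width. Then there is an internal monotone map $g\colon V\to P$ such that
\[
f(a)\le g(v)\le f(v)\qquad\text{whenever $a\in A$, $v\in V$, and $a\le v$.}
\]
\end{lemma}

\begin{proof}
By Dilworth's theorem \cite{Dil}, applied in the factors, $V$ can be partitioned into finitely many internal chains. For $v\in V$, let $P_v$ be the image under $f$ of the chain containing $v$. This is a chain in $P$ containing $f(v)$. Define
\begin{align*}
g_0(v)&=\min\{y\in P_v: f(a)\le y\text{ for all $a\in A$ with $a\le v$}\},\\
g_{k+1}(v)&=\min\{y\in P_v: g_k(u)\le y\text{ for all $u\in V$ with $u\le v$}\}.
\end{align*}
By induction on $k$, each of these sets contains $f(v)$. So the maps are well defined, and $g_0\le g_1\le\dots\le f$ pointwise. Each $g_k$ is definable from the chains and the points of $A$, and hence is internal.

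Say that $v$ \emph{moves at} $k$ if $g_k(v)<g_{k+1}(v)$. If $v$ moves at $k+1$, then some $u\le v$ moves at $k$. So if some point moves at $\ell=2|P|$, there are points $v_0\le\dots\le v_\ell$ in $V$ such that $v_j$ moves at $j$. For $j+2\le\ell$ we then have
\[
g_{j+1}(v_j)\le g_{j+2}(v_{j+2})<g_{j+3}(v_{j+2}).
\]
Taking $j=0,2,\dots,\ell-2$ gives a strictly increasing sequence of $|P|+1$ elements of $P$, which is impossible. Hence $g_\ell=g_{\ell+1}$. It follows that $g=g_\ell$ is monotone, and $g_0\le g\le f$ gives the required bounds.
\end{proof}

\begin{lemma}\label{lem:ultra}
Let $F$ be a finite rooted preorder. If $F$ is a stable image of an ultraproduct $G=\prod_iG_i/\mathcal U$ of preorders, then $F$ is a stable image of $G_i$ for $\mathcal U$-almost all $i$.
\end{lemma}

\begin{proof}
Let $P$ be the poset of clusters of $F$, with least element $o$. Call a monotone map $f$ into $P$ \emph{full} if $|f^{-1}(C)|\ge|C|$ for every $C\in P$. A preorder has $F$ as a stable image iff it admits a full map. So we are given a full map $f\colon G\to P$, and by \L o\'s's theorem it suffices to find an internal one.

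Let $H$ be the set of those $C\in P$ for which $f^{-1}(\up C)$ has finite width. Then $H$ is an upset, and $f^{-1}(H)$ has finite width. Let $J$ be the set of maximal elements of $P\setminus H$. For $C\in J$, the fiber $f^{-1}(C)$ contains arbitrarily large finite antichains, because $\up C\setminus\{C\}\subseteq H$.

For each $C\in H$, choose a set $A_C\subseteq f^{-1}(C)$ of size $|C|$. For each $C\in J$, choose an antichain $A_C\subseteq f^{-1}(C)$ of size $|F|$. Let $A$ be the union of all these sets, and put
\[
V=\bigcup_{C\in H}\up A_C\ \cup\bigcup_{\substack{C,C'\in J\\C\ne C'}}(\up A_C\cap\up A_{C'}).
\]
This is an internal upset. A common upper bound of two distinct elements of $J$ lies in $H$, so $V\subseteq f^{-1}(H)$, and $V$ has finite width. Take $g\colon V\to P$ as in Lemma \ref{lem:width}. For $C\in H$, it has the value $C$ on $A_C$.

A point $v\in\up A\setminus V$ belongs to $\up A_C$ for exactly one $C\in J$, and we put $g(v)=C$. For $v\notin\up A$, put $g(v)=o$. The extended map is internal. To see that it is monotone, let $u\le v$. The cases $u\in V$ and $u\notin\up A$ are clear. Otherwise $g(u)=C\in J$ and $v\in\up A_C$. Then $g(v)=C$ if $v\notin V$, and $g(v)\ge C$ by Lemma \ref{lem:width} if $v\in V$.

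It remains to cover the elements of $P\setminus H$. Let $C\in J$ and $a\in A_C$. Since $f(a)\notin H$, the cluster of $a$ is disjoint from $V$, and $g$ has the value $C$ on it. This cluster is minimal in $\up A$. Indeed, if $a'\in A$ and $a'\le a$, then $f(a')\le C$, so $f(a')\notin H$. Hence $f(a')\in J$, which forces $f(a')=C$, and then $a'=a$ because $A_C$ is an antichain. Thus all points strictly below $a$ are sent to $o$. We may therefore lower the values on all these clusters independently and arbitrarily, and the map stays monotone and internal.

For each $C'\in P\setminus H$, choose $C\in J$ above $C'$, and lower the value to $C'$ on the clusters of $|C'|$ points of $A_C$. Since $|A_C|=|F|$, this can be done without using a point twice. The resulting map is internal and full.
\end{proof}

\begin{theorem}\label{thm:S4}
Every stable formula of a finite rooted preorder has a first-order correspondent over $\Sf$. Consequently, the Kripke frames of any $\Sf$-stable logic form an elementary class, and every $\Sf$-stable logic is elementary and canonical.
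\end{theorem}

\begin{proof}
Let $F$ be a finite rooted preorder. The class of preorders having $F$ as a stable image is closed under isomorphisms and ultraproducts. By Lemma \ref{lem:ultra}, so is its complement in the class of all frames. Hence it is defined by a single first-order sentence $\alpha_F$ \cite[Corollary 6.1.16]{CK}. A preorder validates $\gamma(F)$ iff no upset $\up w$ satisfies $\alpha_F$. Relativizing the quantifiers of $\alpha_F$ shows that this is a first-order condition.

An $\Sf$-stable logic is axiomatized over $\Sf$ by such formulas, so its frames form an elementary class. It is complete for this class by the finite model property, and is canonical by Fine's theorem.
\end{proof}

\begin{remark}
The stable superintuitionistic logics of \cite{BB} also have the finite model property. They are axiomatized by formulas that a poset refutes iff some $\up w$ maps monotonically onto a given finite rooted poset. So the same proof shows that they are all elementary and canonical.
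\end{remark}

Over $\Kf$ the situation is different. For $n\ge1$, let $F_n$ be the frame of \cite[Definition 4.3]{Tak}. It has reflexive points $r,x,y,x',y'$ and irreflexive points $a_1,\dots,a_n,b,c$. Its relation is the transitive closure of the five loops and the arrows
\[
r\to a_n\to\dots\to a_1,\qquad r\to b,\qquad a_1\to x,y,\qquad x\to x',c,\qquad y\to y',c,\qquad b\to x',y'.
\]
The logics $\Kf+\gamma(F_n)$ are $\Kf$-stable, pairwise distinct, and not elementary \cite[Theorem 4.6]{Tak}. The next theorem strengthens the last assertion, as conjectured in \cite[Section 5]{Tak}.

\begin{theorem}\label{thm:K4}
For every $n\ge1$, the $\Kf$-stable logic $\Kf+\gamma(F_n)$ is not canonical.
\end{theorem}

\begin{proof}
Form $\X_n$ from $F_n$ by deleting $x,y,x',y'$ and adding reflexive points $u_i,u'_i$ for $i\in\omega\cup\{\infty\}$. Add the arrows
\[
a_1\to u_i,\qquad u_i\to u'_i,\,u'_{i+1},\,c,\qquad b\to u'_i,
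\]
where $\infty+1=\infty$, and take the transitive closure $R$. Let $Y$ be the set of the $u_i$ and $Y'$ the set of the $u'_i$. Give $\X_n$ the topology of the sum of two convergent sequences $Y$ and $Y'$, with limits $u_\infty$ and $u'_\infty$, and a finite discrete space.

Every set $R[w]$ is closed. If $U$ is clopen, then $R^{-1}[U]\cap Y'=U\cap Y'$. Also, $u_i\in R^{-1}[U]$ iff one of $u_i,u'_i,u'_{i+1},c$ lies in $U$, and for all large $i$ this has the same truth value as for $i=\infty$. So $R^{-1}[U]$ is clopen, and $\X_n$ is a transitive modal space.

Its underlying frame refutes $\gamma(F_n)$. Indeed, send $u_i,u'_i$ to $x,x'$ for finite $i$, send $u_\infty,u'_\infty$ to $y,y'$, and fix the other points. This is a relation-preserving map onto $F_n$.

We show that the space validates $\gamma(F_n)$. Otherwise there is a continuous relation-preserving map $f$ from some $\{w\}\cup R[w]$ onto $F_n$. Preimages of irreflexive points are irreflexive, and both frames have exactly $n+2$ irreflexive points. So $f$ is defined on all of them and permutes them, and in particular $w=r$. Since $a_n,\dots,a_1,c$ form a chain and $b$ is unrelated to its members, $f$ fixes every irreflexive point. Then $f(r)$ sees $a_n$, so $f(r)=r$. The points of $Y\cup Y'$ are reflexive and seen by $a_1$. Hence $f$ maps $Y\cup Y'$ into $\{x,x',y,y'\}$, and by surjectivity onto this set.

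There are no arrows between $\{x,x'\}$ and $\{y,y'\}$. The points of finite index form a connected zigzag, so $f$ maps all of them into one of these two sets. They are dense in $Y\cup Y'$, so by continuity $f$ maps all of $Y\cup Y'$ into that set. This is a contradiction.
\end{proof}

As observed in \cite{Tak}, the obstacle over $\K$ is that stability is captured by rules rather than formulas. We avoid it by choosing a stable class on which $\Box^2$ is the universal modality. For $k\ge3$, let $L_k$ be the extension of $\K$ by
\[
\Box^2p\to p\land\Box p\land\Box^4p,\qquad
p\to\Box^2\Dia^2p,\qquad
\Dia^2\bigwedge_{i=1}^k(p_i\to\Dia p_i).
\]
The last axiom is a variant of Hughes's axioms \cite{Hughes}. The use below of an inverse limit of odd cycles is in the spirit of Hodkinson and Venema \cite{HV}.

\begin{theorem}\label{thm:K}
The logics $L_k$, for $k\ge3$, are pairwise distinct, finitely axiomatizable, and $\K$-stable. None of them is canonical, and so none is elementary.
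\end{theorem}

\begin{proof}
Call a set \emph{independent} if it contains no points $u,v$, equal or distinct, with $uRv$. Let $\mathcal C_k$ be the class of modal spaces in which $R^2$ is the total relation and which cannot be covered by $k$ independent clopen sets. Totality of $R^2$ passes to stable images, and independent clopen covers pull back from them. So $\mathcal C_k$ is closed under stable images.

When $R^2$ is total, the first two axioms are valid, and the third is valid iff there is no cover by $k$ independent clopen sets. The same holds for Kripke frames with arbitrary sets. In particular, every member of $\mathcal C_k$ validates $L_k$. Conversely, the first two axioms are Sahlqvist formulas saying that $R^2$ is an equivalence relation containing $R$. Thus, in a space validating $L_k$, each point $w$ lies in the closed upset $R^2[w]$, and this upset belongs to $\mathcal C_k$. Hence $L_k$ is the logic of $\mathcal C_k$, and is $\K$-stable. The complete irreflexive graph on $k+1$ vertices validates $L_k$ but not $L_{k'}$ for $k'>k$, so the logics are distinct.

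Now take the Stone space $\mathbb Z_3$ of $3$-adic integers, with $u$ adjacent to $u+1$ and $u-1$. Add $k-2$ topologically isolated points, each adjacent to every point but itself. The result is a modal space in which $R^2$ is total. An independent set containing an added point is a singleton. So covering the space by $k$ independent sets amounts to covering $\mathbb Z_3$ by two.

This is possible with arbitrary sets, since each coset of $\mathbb Z$ is a two-way infinite path. It is impossible with clopen sets: a member of such a cover containing $0$ contains no odd integer, whereas $3^j$ converges to $0$. Therefore the space validates $L_k$ and its underlying frame does not.
\end{proof}

\section{Conclusion}

The $\ACz$ bound for finitely axiomatizable elementary logics does not extend to canonical logics, and finite axiomatizability does not restore the converse of Fine's theorem. Both statements fail already for intermediate logics of finite depth. Among the bases $\K$, $\Kf$, and $\Sf$, only $\Sf$ has the property that all its stable logics are elementary, and the same is true with canonicity in place of elementarity.

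Our hardness result falls short of $\coNP$-completeness. It shows that $\Val{\Lambda_n}$ is not in $\mathsf P$ unless every problem in $\mathsf{NP}$ can be solved in quasi-polynomial time, but the reduction is not polynomial. The reason is that the number of positions inspected by a test must grow with the frame, and there is a test for every choice of these positions. We do not know whether some finitely axiomatizable canonical logic has a validity problem that is $\coNP$-complete under polynomial-time reductions.

\end{document}
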